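\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Totf}{T_{\mathrm{otf}}}
\newcommand{\Texp}{T_{\exp}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\GAT}{\textup{(GAT$_1$)}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{construction}[definition]{Construction}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}

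\begin{document}

\begin{abstract}
Krapp and Kuhlmann proved that a countable ordered field with an exponential satisfying the growth and Taylor axioms can be expanded to an ordered transexponential field, and that the transexponential can be chosen to outgrow all iterates of the exponential. We determine what becomes of these two statements without countability. The second holds in full generality: an ordered exponential field that admits a compatible transexponential admits one with the growth property. The first holds whenever the value group is a Hahn sum, and also for the $\kappa$-bounded power series fields of Kuhlmann and Shelah, but it is false in general. In every uncountable cardinality we construct, in ZFC, a model of real exponentiation whose underlying ordered field carries no transexponential for any choice of exponential.
\end{abstract}

\title{Uncountable ordered transexponential fields}
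\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12J15, 12J25, 03C64 (primary); 06A05, 06F20 (secondary)}

\maketitle

\section{Introduction}

Wilkie's theorem \cite{wilkie} that the real exponential field $\R_{\exp}$ is model complete and o-minimal made the growth of definable functions a central theme of o-minimality. By Miller's dichotomy \cite{miller}, an o-minimal expansion of an ordered field defines an exponential unless it is power bounded. Van den Dries and Miller \cite{driesmiller} showed that every unary function definable in $\R_{\exp}$ is eventually bounded by an iterate of $\exp$. Whether some o-minimal structure defines a function outgrowing all these iterates is, to our knowledge, still open. Such growth does occur in Hardy fields \cite{boshernitzan} and in fields of formal series \cite{padgett}, and a conditional approach to the question is given in \cite{fu}.

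Krapp and Kuhlmann \cite{kk} took up the subject from the side of valuation theory. They introduced the theory $\Totf$ of ordered fields with a \GAT-exponential $e$ and a transexponential $T$, which satisfies $T(x+1)=e(T(x))$ for positive $x$. Their axioms do not force $T$ to dominate the iterates of $e$; when it does, $T$ is said to have the growth property. Their main result \cite[Theorem~7.7]{kk} states that for a \emph{countable} non-archimedean ordered field $K$, with value group $G$ and residue field $\ol K$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\ol K$ is exponentially closed in $\R_{\exp}$ and $G\cong\coprod_\Q\ol K$;
\item $K$ admits a \GAT-exponential;
\item $K$ can be expanded to a model of $\Totf$;
\item $K$ can be expanded to a model of $\Totf$ with the growth property.
\end{enumerate}
The proof rests on Cantor's theorem on countable dense orders. In arbitrary cardinality, \cite[Theorem~6.8]{kk} decides when a fixed exponential admits a transexponential, but it addresses neither the growth property nor changes of the exponential. Uncountable constructions are deferred in \cite{kk} to later work. It is known that (i) does not imply (ii) for uncountable fields, since a non-trivial power series field over an archimedean field has no exponential \cite{kks}.

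In this paper, we settle the other two implications: (iii) always implies (iv), even with the exponential kept fixed, whereas (ii) does not imply (iii) in any uncountable cardinality.

Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:contr}, we show that every contraction on a divisible ordered abelian group is dominated by an order automorphism (Theorem~\ref{thm:contr}). The proof replaces Cantor's theorem by a transfinite decomposition into pieces that are matched by translations. Section~\ref{sec:growth} deduces that an ordered exponential field with a transexponential has one with the growth property (Theorem~\ref{thm:growth}). In Section~\ref{sec:val}, we prove that (ii), (iii) and (iv) are equivalent whenever $G$ is a Hahn sum of copies of an archimedean field, over an index set of any size (Theorem~\ref{thm:hahn}). This covers all fields with countable value group. We also equip the $\kappa$-bounded power series fields of Kuhlmann and Shelah \cite{ks} with transexponentials (Theorem~\ref{thm:ks}). Section~\ref{sec:unc} contains the counterexamples (Theorem~\ref{thm:counter}), a summary (Theorem~\ref{thm:main}) and two questions that we leave open.

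Several ideas are borrowed. The reduction of transexponentials to isomorphisms of chains, and the plan of altering the exponential to adjust its principal exponential rank, come from \cite{kk}. Section~\ref{sec:contr} builds on Lindenbaum's Cantor--Bernstein theorem for linear orders. For the additive group of a $\kappa$-bounded omega-field, a statement like Theorem~\ref{thm:contr} was obtained by a different method in \cite[Section~3.3]{bkmm}. The coding of stationary sets by ladders in Section~\ref{sec:unc} is a standard device of Shelah's non-structure theory \cite[Chapter~VIII]{shelahbook}. The nearest relative of that section known to us is \cite{shelahpa}, where Shelah determines, using $\diamondsuit$, when two initial segments of a model of Peano arithmetic must be order-isomorphic.

\section{Preliminaries}\label{sec:prelim}

Our terminology is that of \cite{kk} and \cite{kuhlmann}, except that we let contractions act on positive rather than negative cones. Numbered references to \cite{kk} are to its arXiv version of May 2023.

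\subsection{Ordered structures}
We write $\N=\{1,2,\ldots\}$ and $\omega=\N\cup\{0\}$. A \textbf{chain} is a totally ordered set. Products of chains are ordered lexicographically, and $P+Q$ is the chain consisting of $P$ followed by $Q$. `Increasing' is meant in the weak sense, and exponents on maps denote iteration.

Let $\theta$ be an increasing self-map of a chain with $\theta(x)>x$ for all $x$. We write $x\sim_\theta y$ if $x\leq\theta^n(y)$ and $y\leq\theta^n(x)$ for some $n\in\N$. If $\theta(x)<x$ for all $x$, we use the same notation with the inequalities reversed. The classes $[x]_\theta$ are convex and thus form a chain.

Let $A$ be an ordered abelian group and $a,b\in A^{>0}$. We write $a\ll b$ if $na<b$ for all $n\in\N$, and $a\asymp b$ if neither $a\ll b$ nor $b\ll a$. The $\asymp$-classes are the \textbf{archimedean classes}. We put
\[J(a)=[0,a)_A,\]
so that $[x,y)\cong J(y-x)$ whenever $x<y$.

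\begin{lemma}\label{lem:lind}
Let $A$ be a divisible ordered abelian group and $0<a\leq b\leq c$.
\begin{enumerate}[label=(\roman*)]
\item If $J(a)\cong J(c)$, then $J(a)\cong J(b)$.
\item If $a\asymp b$, then $J(a)\cong J(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lindenbaum's theorem (see \cite[Chapter~1]{rosenstein}) says that, for chains, $Z\cong P+Z+Q$ implies $Z\cong P+Z$. For (i), take $Z=J(a)$, $P=[0,b-a)$ and $Q=[0,c-b)$. For (ii), note that $J(a)\cong J(na)$ for $n\in\N$, and apply (i).
\end{proof}

A \textbf{contraction} on $A^{>0}$ is an increasing surjection $\psi\colon A^{>0}\to A^{>0}$ that is constant on archimedean classes. It is \textbf{centripetal} if $\psi(a)<a$ for all $a$.

For a chain $\Gamma$ and an archimedean ordered field $k$, the \textbf{Hahn sum} $\coprod_\Gamma k$ is the ordered group of finite sums $\sum g_\gamma\one_\gamma$ with $g_\gamma\in k$, the sign being that of the coefficient at the least element of the support.

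\subsection{Valuations}
\textbf{The letter $K$ always stands for an ordered field.} Its natural valuation $v$ has the convex hull $R_v$ of $\Z$ as valuation ring, with residue field $\ol K$ and value group $G$. We write $\PP_K=\{a\in K\mid a>\N\}$. The natural valuation of $G$ is $v_G$, and its value set is $\Gamma$; larger elements of $G^{>0}$ have smaller values.

We shall make much use of the divisible ordered group
\[A_K=K/R_v,\qquad \hat a=a+R_v.\]
Its positive cone is the image of $\PP_K$. Any $\Q$-linear complement $\bA$ of $R_v$ in $K$ is isomorphic to $A_K$, and $K=\bA\oplus R_v$ is ordered lexicographically.

\subsection{Exponentials and transexponentials}
An \textbf{exponential} on $K$ is an isomorphism $e\colon(K,+,<)\to(K^{>0},\cdot,<)$. Its inverse is written $\ell$. It is a \textbf{\GAT-exponential} if it satisfies
\begin{itemize}[leftmargin=4em]
\item[(GA)] $e(a)>a^n$ whenever $n\in\N$ and $a\geq n^2$;
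\item[(T$_1$)] $|e(a)-1-a|<a^2$ whenever $0<|a|\leq1$.
\end{itemize}
Let $K$ be non-archimedean and let $e$ satisfy (T$_1$). Then $e$ maps $R_v$ onto the positive units of $R_v$ by \cite[Lemma~2.1]{kk}. Hence
\begin{equation}\label{eq:AG}
A_K\to G,\quad \hat a\mapsto -v(e(a))
\end{equation}
is an isomorphism of ordered groups, and
\[\chi_e\colon G^{>0}\to G^{>0},\quad -v(a)\mapsto -v(\ell(a))\qquad(a\in\PP_K)\]
is a contraction whose fibres are exactly the archimedean classes. If (GA) holds as well, then $\chi_e$ is centripetal, and $-v$ induces an isomorphism from the \textbf{principal exponential rank} $\Delta_e=\PP_K/{\sim_e}$ onto $G^{>0}/{\sim_{\chi_e}}$. See \cite[Sections~2.3 and~6]{kk}.

A \textbf{transexponential} on an ordered \GAT-exponential field $(K,e)$ is an increasing bijection $T\colon K\to K^{>0}$ that agrees with $e$ on $[0,1]$ and satisfies $T(x+1)=e(T(x))$ and $T(-x)T(x)=1$ for $x>0$. The theory of the structures $(K,e,T)$ is $\Totf$. We say that $T$ has the \textbf{growth property} if $T(a)>e^n(a)$ whenever $n\in\N$ and $a\geq(n+1)^2$. For archimedean $K$ there is exactly one transexponential on $(K,e)$, and it has the growth property \cite[Proposition~4.8]{kk}. For the remaining case we quote the following from \cite[Proposition~4.5, Construction~5.4, Proposition~5.5]{kk}.

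\begin{lemma}\label{lem:kk}
Let $(K,e)$ be a non-archimedean ordered \GAT-exponential field.
\begin{enumerate}[label=(\roman*)]
\item Every transexponential $T$ on $(K,e)$ induces an isomorphism of chains $A_K^{>0}\to\Delta_e$, $\hat a\mapsto[T(a)]_e$. Every isomorphism $A_K^{>0}\to\Delta_e$ is induced by some transexponential.
\item $T$ has the growth property if and only if $[T(a)]_e>[a]_e$ for all $a\in\PP_K$.
\end{enumerate}
\end{lemma}

\section{Contractions on ordered abelian groups}\label{sec:contr}

\textbf{In this section, $A$ is a non-trivial divisible ordered abelian group.} Bounded intervals of $A$ need not be isomorphic to each other. We show that they are isomorphic if a contraction maps the shorter one onto the longer one.

Up to and including Proposition~\ref{prop:interval}, we fix $0<a<b$ in $A$ and a map $\psi\colon(0,a]\to A$ such that
\begin{equation}\label{eq:psi}
\begin{gathered}
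\psi\text{ is increasing, its image contains }(0,b],\\
\text{and }\psi(x)=\psi(y)\text{ whenever }x\asymp y.
\end{gathered}
\end{equation}
Let $D\subseteq(0,b)$ be non-empty and convex. As $\psi(a)\geq b$, every $x\in\psi^{-1}(D)$ satisfies $x\ll a$. So $\psi^{-1}(D)$ is a non-empty convex union of archimedean classes. Let $H(D)$ be the convex subgroup that it generates. Then $\psi^{-1}(D)$ is a final segment of $H(D)^{>0}$.

\begin{definition}
A non-empty convex set $D\subseteq(0,b)$ is \textbf{stable} if $D+H(D)=D$. It is \textbf{balanced} if $\psi^{-1}(D)$ is a translate of $D$.
\end{definition}

Thus $D$ is stable exactly if it is a union of cosets of some convex subgroup containing $\psi^{-1}(D)$. Since $D\subseteq D'$ implies $H(D)\subseteq H(D')$, any non-empty intersection of stable sets is stable.

\begin{lemma}\label{lem:split}
Every stable set can be partitioned into at least two convex sets, each of which is stable or balanced.
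\end{lemma}

\begin{proof}
Let $D$ be stable and $H=H(D)$. Each coset of $H$ in $D$ is stable, so we may assume that $D$ is a single coset.

Pick $u\in\psi^{-1}(D)$. Put $z=\psi(u)-u\in D$, and let $H_0$ be the largest convex subgroup not containing $u$. Every element of $z+H_0$ is smaller than $\psi(u)$, so its preimages under $\psi$ lie in $H_0$. Hence $z+H_0$ is stable.

Let $H'$ be the intersection of all convex subgroups $H_1\subseteq H_0$ for which $z+H_1$ is stable. Then $z+H'$ is stable, that is, $H''=H(z+H')$ is contained in $H'$. Moreover, $\psi^{-1}(z+H'')\subseteq\psi^{-1}(z+H')\subseteq H''$, so $z+H''$ is stable too. By minimality, $H''=H'$. Therefore $\psi^{-1}(z+H')$ is a final segment of $(H')^{>0}$.

Let $C=\{h\in H\mid h>H'\}$, which contains $u$. Put $B=z+C$ and $D'=D\setminus B$. Then $D'$ is a convex union of cosets of $H'$, the last of which is $z+H'$. So $\psi^{-1}(D')$ is a cofinal subset of $H'$, and $D'$ is stable. It also follows that $\psi^{-1}(B)$ consists of the elements of $\psi^{-1}(D)$ above $H'$. As $\psi^{-1}(D)$ is a final segment of $H^{>0}$ that meets $H'$, we get $\psi^{-1}(B)=C$. Hence $B$ is balanced.
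\end{proof}

\begin{lemma}\label{lem:tile}
Every stable set $D$ is isomorphic to $\psi^{-1}(D)$ as a chain.
\end{lemma}

\begin{proof}
Consider the partitions of $D$ into convex sets that are stable or balanced; $\{D\}$ is one of them. Write $\mathcal P\leq\mathcal Q$ if $\mathcal Q$ refines $\mathcal P$ and contains every balanced member of $\mathcal P$.

Given a non-empty totally ordered family of such partitions and $x\in D$, intersect all the members containing $x$. If one of these members is balanced, it equals the intersection. Otherwise they are all stable, and so is the intersection. The intersections therefore form an upper bound of the family.

By Zorn's Lemma there is a maximal partition $\mathcal P$, and by Lemma~\ref{lem:split} all its members are balanced. The sets $\psi^{-1}(P)$ for $P\in\mathcal P$ partition $\psi^{-1}(D)$ and occur in the same order as the sets $P$. So the translations $P\to\psi^{-1}(P)$ combine to an isomorphism.
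\end{proof}

\begin{proposition}\label{prop:interval}
If $0<a<b$ and some $\psi\colon(0,a]\to A$ satisfies \eqref{eq:psi}, then $J(a)\cong J(b)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lind}(ii) we may assume $a\ll b$. Let $H$ be the convex subgroup generated by $a$. Then $D=[b/4,b/2]+H$ is a stable subset of $(0,b)$. By Lemma~\ref{lem:tile}, $[b/4,b/2)$ is isomorphic to an interval $[x,y)\subseteq(0,a)$. Hence $J(b)\cong J(b/4)\cong J(y-x)$ with $y-x<a<b$, and Lemma~\ref{lem:lind}(i) applies.
\end{proof}

\begin{theorem}\label{thm:contr}
For every contraction $\psi$ on $A^{>0}$ there is an automorphism $\sigma$ of the chain $A^{>0}$ with $\sigma(x)>\psi(x)$ for all $x$. Equivalently, $\sigma^{-1}\circ\psi$ is centripetal.
\end{theorem}

\begin{proof}
Let $\theta(x)=2\max\{x,\psi(x)\}$. This map is increasing and satisfies $\theta(x)\geq2x$. It is also surjective: given $y$, choose $u$ with $\psi(u)=y$; then $\theta(\min\{u,y\})=2y$. Furthermore,
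\begin{equation}\label{eq:theta}
J(\theta(x))\cong J(x)\quad\text{for all }x>0.
\end{equation}
This follows from Lemma~\ref{lem:lind}(ii), together with Proposition~\ref{prop:interval} for $a=x$ and $b=\psi(x)$ when $\psi(x)>x$.

Let $B$ be a class of $\sim_\theta$. Choose $x_n\in B$ for $n\in\Z$ with $x_{n+1}=\theta(x_n)$. The $x_n$ are cofinal in $B$. They are also coinitial, since $y<x_n$ for all $n\in\Z$ would give $\theta^m(y)\leq\theta^m(x_{-m-1})<x_0$ for all $m\in\N$. Thus $B$ is the union of the intervals $[x_n,x_{n+1})$.

As $x_{n+1}-x_n\asymp x_{n+1}$, we have $[x_n,x_{n+1})\cong J(x_{n+1})$. By \eqref{eq:theta}, these intervals are all isomorphic. Let $\sigma$ map $[x_n,x_{n+1})$ isomorphically onto $[x_{n+2},x_{n+3})$, for every $n$ and every class $B$. Then $\sigma$ is an automorphism of $A^{>0}$, and for $x\in[x_n,x_{n+1})$ we have
\[\psi(x)\leq\psi(x_{n+1})<x_{n+2}\leq\sigma(x).\qedhere\]
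\end{proof}

\section{The growth property}\label{sec:growth}

We can now remove the countability hypothesis from \cite[Proposition~7.6]{kk}. This adds the growth property to the criterion of \cite[Theorem~6.8]{kk}.

\begin{theorem}\label{thm:growth}
For a non-archimedean ordered \GAT-exponential field $(K,e)$ of any cardinality, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $(K,e)$ admits a transexponential.
\item $(K,e)$ admits a transexponential with the growth property.
\item The chains $G^{>0}$ and $G^{>0}/{\sim_{\chi_e}}$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:kk}(i) and \eqref{eq:AG}, both (i) and (iii) say that there is an isomorphism $\varphi\colon A_K^{>0}\to\Delta_e$. It remains to deduce (ii) from this.

We have $na<e(a)$ for $a\in\PP_K$ and $n\in\N$. So $\pi\colon A_K^{>0}\to\Delta_e$, $\hat a\mapsto[a]_e$, is a well-defined increasing surjection that is constant on archimedean classes. Hence $\varphi^{-1}\circ\pi$ is a contraction on $A_K^{>0}$. Theorem~\ref{thm:contr} gives an automorphism $\sigma$ of $A_K^{>0}$ with $\varphi(\sigma(\hat a))>[a]_e$ for all $a\in\PP_K$. By Lemma~\ref{lem:kk}, the isomorphism $\varphi\circ\sigma$ is induced by a transexponential with the growth property.
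\end{proof}

Together with the archimedean case, this yields the following.

\begin{corollary}\label{cor:growth}
For every $(K,e,T)\models\Totf$ there is a transexponential on $(K,e)$ with the growth property.
\end{corollary}

\section{Conditions on the value group}\label{sec:val}

We now allow the exponential to change. Two properties of the value group ensure that a suitable exponential exists.

\begin{definition}
Let $G$ be an ordered abelian group with value set $\Gamma$. It has the \textbf{lifting property} if every automorphism of the chain $\Gamma$ is induced by an automorphism of the ordered group $G$. It is \textbf{self-similar} if $J(g)\cong\Gamma^{\geq v_G(g)}$ for all $g\in G^{>0}$.
\end{definition}

Hahn sums $\coprod_\Gamma k$ have the lifting property, as one can permute the indices. Suppose that $\chi$ is a contraction on $G^{>0}$ whose fibres are the archimedean classes. It induces an order-reversing bijection from $\Gamma^{\geq v_G(g)}$ onto $(0,\chi(g)]$, so $\Gamma^{\geq v_G(g)}\cong J(\chi(g))$. Hence
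\begin{equation}\label{eq:self}
G\text{ is self-similar}\iff J(g)\cong J(\chi(g))\text{ for all }g\in G^{>0}.
\end{equation}

\begin{proposition}\label{prop:change}
Let $(K,e)$ be a non-archimedean ordered \GAT-exponential field whose value group is self-similar and has the lifting property. Then $K$ has a \GAT-exponential $e_1$, agreeing with $e$ on $R_v$, such that $(K,e_1)$ admits a transexponential with the growth property.
\end{proposition}

\begin{proof}
Write $\chi=\chi_e$. For $z\in G^{>0}$, let $C_z=\chi^{-1}(z)$ and $B_z=\chi^{-1}(C_z)$. Each of the two families partitions $G^{>0}$ into convex sets, ordered in the same way as their indices.

Fix $z$. Choose $w\in C_z$ and, for $n\in\Z$, some $y_n$ with $\chi(y_n)=2^nw$. Then $y_n\ll y_{n+1}$ and
\[C_z=\bigcup_{n\in\Z}[2^nw,2^{n+1}w),\qquad B_z=\bigcup_{n\in\Z}[y_n,y_{n+1}).\]
By Lemma~\ref{lem:lind}(ii) and \eqref{eq:self}, every interval in these unions is isomorphic to $J(w)$. So there is an automorphism $\tau$ of the chain $G^{>0}$ that maps $[2^nw,2^{n+1}w)$ onto $[y_{n-2},y_{n-1})$, for all $z$ and $n$.

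The contraction $\chi_1=\tau\circ\chi$ maps $B_z$ onto itself and $y_n$ to $y_{n-2}$. For $y\in[y_n,y_{n+1})$ we get $\chi_1(y)\leq y_{n-1}<y$. Thus $\chi_1$ is centripetal, and the classes of $\sim_{\chi_1}$ are the sets $B_z$. In particular, $G^{>0}/{\sim_{\chi_1}}\cong G^{>0}$.

By \eqref{eq:AG}, a complement $\bA$ of $R_v$ is isomorphic to $G$, so it has the lifting property. Its archimedean classes correspond to the elements of $G^{>0}$ under $-v$. Hence there is an automorphism $\rho$ of the ordered group $\bA$ with $-v(\rho(a))=\tau(-v(a))$ for $a\neq0$. Extend $\rho$ additively to $K$ by the identity on $R_v$, and put $e_1=e\circ\rho^{-1}$.

Then $e_1$ is an exponential that agrees with $e$ on $R_v$. So it satisfies (T$_1$), and it satisfies (GA) on $R_v$. Its inverse is $\rho\circ\ell$, whence $\chi_{e_1}=\chi_1$. For $a\in\PP_K$ and $n\in\N$, centripetality gives $v(e_1(a/n))<v(a)$, and so $e_1(a)>a^n$. Thus (GA) holds on all of $K$, and Theorem~\ref{thm:growth} applies to $(K,e_1)$.
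\end{proof}

We next show that self-similarity is automatic for Hahn sums. \textbf{For the next two results, let $G=\coprod_\Gamma k$, and let $\chi$ be a centripetal contraction on $G^{>0}$ whose fibres are the archimedean classes.}

For $x\in G^{>0}$, let $m_x$ be the basis element $\one_\gamma$ with $\chi(\one_\gamma)=x$. Each $g\in G$ is uniquely a finite sum $\sum g_xm_x$ with $g_x\in k$. We call the $x$ with $g_x\neq0$ the \textbf{indices} of $g$. For $g\neq0$, the largest index is $\chi(|g|)$, and its coefficient determines the sign of $g$. For $s\in G^{>0}$, let $G_s$ be the convex subgroup of elements whose indices are all smaller than $s$.

\begin{lemma}\label{lem:code}
Let $c,s,x\in G^{>0}$ with $c\ll s$ and $x\leq m_c$. Then there is an increasing surjection $G_s\to G_x$.
\end{lemma}

\begin{proof}
Fix $c$, and call the pairs $(s,x)$ as in the statement admissible. The idea is that several terms of an element of $G_s$ together encode one term of its image.

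\emph{Blocks.} For each admissible pair, choose $0<\varepsilon<\min\{x,c\}$ and put $x_1=x-\varepsilon$, $s_1=s-\varepsilon$ and $s_2=s_1-c$. The elements with indices in $(0,c]$ form the convex subgroup $H$ generated by $m_c$, which contains $x_1$. For $h=\sum h_um_u\in H$, let $h^*=\sum h_um_{u+s_2}$. The positive elements of $G_s$ with an index greater than $s_2$ are partitioned into convex sets, which we call blocks:
\begin{align*}
&h^*+rm_{s_2}+G_{s_2}&&(h\in H^{>0},\ r\in k),\\
&rm_u+G_u&&(s_1<u<s,\ r\in k^{>0}).
\end{align*}
The first family precedes the second, and each is ordered like its pairs $(h,r)$ or $(u,r)$. Every block is given in the form $b+G_t$, where $t\gg c$, $b\neq0$ and all indices of $b$ are at least $t$.

\emph{Labels.} The elements $h_n=x_1+nm_c$ for $n\in\omega$ are cofinal in $H$. Define $p\colon H^{\geq x_1}\times k\to k$ as follows. Let $p(h_0,r)=r$ for $r\leq0$, let $p(h_n,r)=r$ for $n\leq r\leq n+1$, and let $p$ equal $n+1$ between $(h_n,n+1)$ and $(h_{n+1},n+1)$. This is an increasing surjection, and each of its fibres has a least and a greatest element.

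Fix an isomorphism of chains $\phi\colon k\to k^{>0}$. Give the block with parameters $(h,r)$ the label $(h,\phi(r))$ if $h<x_1$, and the label $(x_1,\phi(p(h,r)))$ if $h\geq x_1$. Give the block with parameters $(u,r)$ the label $(u-s+x,r)$. The labelling is an increasing surjection from the chain of blocks onto $(0,x)\times k^{>0}$, and each label has a first and a last block.

\emph{The maps.} We define $f_{s,x}\colon G_s\to G_x$ for all admissible pairs at once, by recursion on the number of indices of the argument $g$. Put $f_{s,x}(g)=0$ if $g$ has no index greater than $s_2$. Suppose that $g=b+g'$ lies in a block $b+G_t$ with label $(y,r)$. Then $(t,y)$ is admissible and $g'$ has fewer indices than $g$. Put
\[f_{s,x}(g)=rm_y+f_{t,y}(g')\]
if $g'<0$ and the block is the first with its label, or if $g'>0$ and the block is the last with its label. Otherwise put $f_{s,x}(g)=rm_y$. For the remaining $g$, which are negative, put $f_{s,x}(g)=-f_{s,x}(-g)$.

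The blocks with label $(y,r)$ are mapped into $rm_y+G_y$. These cosets partition $G_x^{>0}$ and are ordered like the labels. In particular, $f_{s,x}$ preserves signs weakly. So, for monotonicity, it suffices to compare $g_1<g_2$ in blocks with the same label $(y,r)$. If the blocks differ, then the earlier one is not last and the later one is not first, so $f_{s,x}(g_1)\leq rm_y\leq f_{s,x}(g_2)$. If they coincide, use induction on the total number of indices of $g_1$ and $g_2$.

Finally, each positive $w=rm_y+w'\in G_x$ with $w'\in G_y$ is attained, by induction on the number of its indices. If $w'\geq0$, take the last block $b+G_t$ with label $(y,r)$; if $w'<0$, take the first. There is $g'\in G_t$ of the same sign as $w'$ with $f_{t,y}(g')=w'$, and then $f_{s,x}(b+g')=w$.
\end{proof}

\begin{proposition}\label{prop:hahn}
$G$ is self-similar.
\end{proposition}

\begin{proof}
For $a,b\in G^{>0}$, write $a\succeq b$ if there is an increasing surjection $[0,a]\to[0,b]$. This relation is transitive and holds when $a\geq b$. We claim that for all $n\in\N$,
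\begin{equation}\label{eq:succ}
\chi^{n+2}(b)<\chi^2(a)\implies a\succeq b.
\end{equation}
Let $n=1$, and put $s=\chi(a)$ and $c=2\chi^2(b)$. Then $\chi(c)<\chi(s)$, so $c\ll s$. Also $\chi^2(b)<\chi(m_c)$, so $\chi(b)<m_c$ and $b\in G_{m_c}$. The map of Lemma~\ref{lem:code} for $x=m_c$ sends some $[0,a']\subseteq G_s$ onto $[0,b]$. As $a'<a$, we get $a\succeq b$.

Now assume \eqref{eq:succ} for $n$, and let $\chi^{n+3}(b)<\chi^2(a)$. Choose $b'$ with $\chi^2(b')=2\chi^3(b)$. Then $b'\succeq b$ by the case $n=1$. Moreover, $\chi^{n+2}(b')=\chi^{n+3}(b)$, so $a\succeq b'$. This proves the claim.

Let $g\in G^{>0}$. Since $\chi^5(g)<\chi^4(g)$, the claim gives an increasing surjection $\mu\colon[0,\chi^2(g)]\to[0,g]$. The map $\mu\circ\chi$ on $(0,\chi(g)]$ satisfies \eqref{eq:psi} with $a=\chi(g)$ and $b=g$. Proposition~\ref{prop:interval} yields $J(\chi(g))\cong J(g)$, as required by \eqref{eq:self}.
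\end{proof}

\begin{theorem}\label{thm:hahn}
Let $K$ be a non-archimedean ordered field admitting a \GAT-exponential. Suppose that its value group is isomorphic to a Hahn sum $\coprod_\Gamma k$, for some chain $\Gamma$ and some archimedean ordered field $k$. Then $K$ can be expanded to a model of $\Totf$ with the growth property. This applies in particular if the value group is countable.
\end{theorem}

\begin{proof}
Let $e$ be such an exponential. Apply Proposition~\ref{prop:hahn} to $\chi_e$, and then Proposition~\ref{prop:change}.

If $G$ is countable, choose a countable elementary substructure $(K_1,e)$ of $(K,e)$ with $v(K_1)=G$. The value group of a countable non-archimedean ordered \GAT-exponential field is a Hahn sum of copies of its residue field over $\Q$ \cite[Lemma~2.6]{kk}. So $G\cong\coprod_\Q\ol{K_1}$.
\end{proof}

We turn to power series. Let $\kappa$ be a regular uncountable cardinal. We write $(\R^\Gamma)_\kappa$ and $\R((G))_\kappa$ for the Hahn group and the power series field with well-ordered supports of size less than $\kappa$. Starting from a non-empty chain $\Gamma_0$, Kuhlmann and Shelah \cite[Section~4]{ks} construct a continuous increasing union of chains $\Gamma=\bigcup_{\alpha<\kappa}\Gamma_\alpha$ and, for $G=(\R^\Gamma)_\kappa$, an isomorphism $\iota\colon\Gamma\to G^{<0}$ such that
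\[\iota(\gamma)=-\one_\gamma\ \text{ for }\gamma\in\Gamma_0,\qquad
\supp\iota(\gamma)\subseteq\Gamma_\alpha\ \text{ for }\gamma\in\Gamma_{\alpha+1}.\]
Suppose that some automorphism of $\Gamma_0$ moves every point upwards. Then $\R((G))_\kappa$ has an exponential making it a model of $\Texp$, the complete theory of $\R_{\exp}$ \cite[Proposition~5 and Theorem~7]{ks}.

\begin{theorem}\label{thm:ks}
Each of these fields $\R((G))_\kappa$ can be expanded to a model of $\Totf$ with the growth property.
\end{theorem}

\begin{proof}
The group $G$ has the lifting property, again by permuting indices. By Proposition~\ref{prop:change}, it suffices to show that $G$ is self-similar.

Write $\gamma\equiv\delta$ if $\Gamma^{\geq\gamma}\cong\Gamma^{\geq\delta}$, and let $\gamma^*=\min\supp\iota(\gamma)$. By Lemma~\ref{lem:lind}(ii),
\[\Gamma^{\geq\gamma}\cong[\iota(\gamma),0)\cong J(-\iota(\gamma))\cong J(\one_{\gamma^*}).\]
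The order type of the last interval depends only on that of $\Gamma^{\geq\gamma^*}$. So $\gamma^*\equiv\delta^*$ implies $\gamma\equiv\delta$. In particular, $\gamma^*\equiv\gamma^{**}$ implies $\gamma\equiv\gamma^*$.

We have $\gamma^*=\gamma$ on $\Gamma_0$, and $\gamma^*\in\Gamma_\alpha$ for $\gamma\in\Gamma_{\alpha+1}$. By induction on $\alpha$, it follows that $\gamma\equiv\gamma^*$ for all $\gamma$. Any $g\in G^{>0}$ is of the form $-\iota(\gamma)$, and then $J(g)\cong\Gamma^{\geq\gamma}\cong\Gamma^{\geq\gamma^*}=\Gamma^{\geq v_G(g)}$.
\end{proof}

\section{Uncountable models}\label{sec:unc}

We construct models of $\Texp$ in which certain intervals of $A_K$ have different order types. This ties every \GAT-exponential to the given one closely enough to rule out a transexponential.

We use the following consequences of the o-minimality of $\Texp$ (see \cite{wilkie} and \cite{dries}). If $M\prec N$ are models and $Y\subseteq N$, then the definable closure $M\langle Y\rangle$ of $M\cup Y$ is an elementary substructure of $N$. A unary function definable over $M$ is monotone, and convex or concave, on each of the intervals left after removing finitely many points of $M$. If it is bounded near $+\infty$, it has a limit in $M$ there.

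\begin{construction}\label{con:field}
Let $K_0\models\Texp$ be the definable closure of a positive infinite element $a_0$. It is countable. Every function definable in $\R_{\exp}$ is eventually bounded by an iterate of $\exp$ \cite[Section~9]{driesmiller}, so the elements $e^m(a_0)$ are cofinal in $K_0$. For $n\in\N$ put
\[a_n=e(\sqrt{a_{n-1}}),\qquad b_n=e(a_{n-1}).\]
Then $b_n$ exceeds every power of $a_n$. Since $a_{n+2}>e(a_n)$, both sequences are cofinal in $K_0$.

Partition the non-zero countable limit ordinals into stationary sets $S_n$ for $n\in\N$. For each such ordinal $\delta$, fix a strictly increasing sequence $(\eta_\delta(j))_{j\in\omega}$ of successor ordinals with supremum $\delta$. We build a continuous elementary chain $(K_\alpha)_{\alpha<\omega_1}$ of countable models with $K_{\alpha+1}=K_\alpha\langle y_\alpha\rangle$.

If $\alpha$ is $0$ or a successor, choose $y_\alpha$ with $\N<y_\alpha<\PP_{K_\alpha}$.

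If $\alpha=\delta\in S_n$, define for $j\in\omega$
\[c_j=\frac{b_n}{(a_n)^{j}},\quad l_0=0,\quad l_{j+1}=l_j+c_{j+1}y_{\eta_\delta(j)},\quad r_j=l_j+c_j,\quad I_j=[l_j,r_j].\]
We suppress $\delta$ in this notation, and read the intervals in any extension of $K_\delta$. All $c_j$ are positive infinite, and $l_j,r_j\in K_{\eta_\delta(j)}$. From $1<y_{\eta_\delta(j)}<a_n-2$ we obtain
\begin{equation}\label{eq:nested}
l_j+c_{j+1}<l_{j+1}<r_{j+1}<r_j-c_{j+1}.
\end{equation}
If $w\in I_{j+1}$, then $(w-l_j)/c_{j+1}$ lies between $y_{\eta_\delta(j)}$ and $y_{\eta_\delta(j)}+1$. No element of $K_{\eta_\delta(j)}$ does so. Hence
\begin{equation}\label{eq:empty}
I_{j+1}\cap K_{\eta_\delta(j)}=\emptyset.
\end{equation}
By compactness, choose $y_\delta$ in all the intervals $I_j$. Then $y_\delta\notin K_\delta$ by \eqref{eq:empty}.

Finally, let $K=\bigcup_{\alpha<\omega_1}K_\alpha$. This is a model of $\Texp$ of cardinality $\aleph_1$.\qed
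\end{construction}

\textbf{Up to the proof of Theorem~\ref{thm:counter}, $K$ is this field.} The construction has the following property.
\begin{itemize}[leftmargin=3em]
\item[($*$)] An open interval with endpoints in $K_\alpha\cup\{\pm\infty\}$ that contains $y_\alpha$ also contains all large natural numbers if $\alpha$ is $0$ or a successor, and it contains $I_j$ for all large $j$ if $\alpha$ is a limit.
\end{itemize}
Moreover, each such interval contains elements of $K_\alpha$ on both sides of $y_\alpha$. By piecewise monotonicity, every element of $K_{\alpha+1}$ is therefore bounded by elements of $K_\alpha$. So $K_0$ is cofinal in $K$.

By \eqref{eq:empty}, the element $y_\delta$ cannot be approximated from any single earlier stage. The next lemma shows that, for $\delta\in S_n$, all elements of $[0,a_n]$ can be, up to a finite error.

\begin{lemma}\label{lem:approx}
Let $\delta\in S_n$, and let $w\in K$ with $0\leq w\leq a_n$. There is $\gamma<\delta$ such that, for all $p,q\in K_\delta$ with $p<w<q$, the interval $(p-2,q+2)$ meets $K_\gamma$.
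\end{lemma}

\begin{proof}
Choose a finite $F\subseteq\omega_1$ with $w\in K_0\langle y_\beta\mid\beta\in F\rangle$. Let $U$ consist of $F$ and all $\eta_\beta(j)$, where $\beta\in F$ is a limit ordinal greater than $\delta$ and $j\in\omega$. Then $U\cap\delta$ is finite. Choose $j$ with $U\cap\delta\subseteq\gamma_0:=\eta_\delta(j)$. We show that $\gamma=\eta_\delta(j+3)$ works.

Let $p,q$ be given. We may assume $-1\leq p$ and $q\leq a_n+1$. Put
\[M_\alpha=K_0\langle y_\beta\mid\beta\in U\cap\alpha\rangle\subseteq K_\alpha,\]
and let $\alpha\geq\delta+1$ be least such that $M_\alpha$ meets $(p,q)$.

Suppose that $\alpha>\delta+1$. Then $\alpha=\beta+1$ with $\delta<\beta\in U$, and $p<f(y_\beta)<q$ for some $f$ definable over $M_\beta$. The set $\{t\mid p<f(t)<q\}$ is definable over $K_\beta$ and contains $y_\beta\notin K_\beta$. By o-minimality and ($*$), it contains a natural number or, if $\beta$ is a limit, one of the points $l_i$ defined at stage $\beta$. In both cases this element $t$ lies in $M_\beta$, by the choice of $U$. Then $f(t)\in M_\beta\cap(p,q)$, contrary to minimality.

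So $\alpha=\delta+1$. As $M_{\delta+1}\subseteq K_{\gamma_0}\langle y_\delta\rangle$, we have $p<f(y_\delta)<q$ for some $f$ definable over $K_{\gamma_0}$. From now on, the intervals $I_i$ are those of stage $\delta$. The interval $I_{j+1}$ contains $y_\delta$ and misses $K_{\gamma_0}$. Hence, on $I_{j+1}$, the function $f$ is convex or concave and takes its values in $(-1,a_n+1)$.

By \eqref{eq:nested}, $I_{j+2}$ has distance at least $c_{j+2}$ from both ends of $I_{j+1}$. Convexity or concavity therefore bounds the absolute values of the difference quotients of $f$ on $I_{j+2}$ by $(a_n+2)/c_{j+2}$. Both $y_\delta$ and $l_{j+3}$ lie in $I_{j+3}$, which has length $c_{j+2}/a_n$. Thus
\[|f(y_\delta)-f(l_{j+3})|\leq\frac{a_n+2}{a_n}<2,\]
and $f(l_{j+3})\in K_\gamma$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $n\in\N$, and let $d\in A_K$ with $0<d\leq\hat a_n$. Then the intervals $J(\hat b_n)$ and $J(d)$ of $A_K$ are not isomorphic.
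\end{proposition}

\begin{proof}
Suppose that $\sigma\colon J(\hat b_n)\to J(d)$ is an isomorphism. Let $A_\alpha$ be the image of $K_\alpha$ in $A_K$. These sets are countable and form a continuous chain. So the set $C$ of all $\alpha<\omega_1$ with
\[\sigma\bigl(J(\hat b_n)\cap A_\alpha\bigr)=J(d)\cap A_\alpha\]
is closed and unbounded. Choose a limit point $\delta$ of $C$ in $S_n$, and use the notation of stage $\delta$. By \eqref{eq:nested}, we have $0<\hat l_j<\hat y_\delta<\hat r_j<\hat b_n$ for $j\geq1$.

Choose $w\in K$ with $\hat w=\sigma(\hat y_\delta)$. Then $0<w<a_n$. Take $\gamma<\delta$ as in Lemma~\ref{lem:approx}. Increasing it, we may assume $\gamma\in C$. Choose $j$ with $\eta_\delta(j)\geq\gamma$.

Since $\delta\in C$, there are $p,q\in K_\delta$ with $\hat p=\sigma(\hat l_{j+2})$ and $\hat q=\sigma(\hat r_{j+2})$. Then $p<w<q$, so $A_\gamma$ meets $[\hat p,\hat q]$. Since $\gamma\in C$, it also meets $[\hat l_{j+2},\hat r_{j+2}]$. As $c_{j+2}$ is infinite, \eqref{eq:nested} shows that $K_\gamma$ meets $I_{j+1}$. This contradicts \eqref{eq:empty}.
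\end{proof}

To reach a given uncountable cardinal $\kappa$, we extend $K$ at the top. Let $\Lambda$ be the chain consisting of the negative integers followed by the ordinal $\kappa$. By compactness, some elementary extension of $K$ contains elements $z_i$ for $i\in\Lambda$ with $z_i>K\langle z_j\mid j<i\rangle$. Put
\[K'=K\langle z_i\mid i\in\Lambda\rangle.\]
The $z_i$ have distinct values, so $K'$ and its value group have cardinality $\kappa$.

\begin{lemma}\label{lem:end}
\begin{enumerate}[label=(\roman*)]
\item $A_K$ is a convex subgroup of $A_{K'}$.
\item Every $w\in K'$ with $w>K$ exceeds $z_i$ for some negative $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $M$ be a model and $z>M$. Suppose that $f$ is definable over $M$ and $|f(z)|\leq c\in M$. Then $|f|\leq c$ near $+\infty$, so $f$ has a limit $m\in M$ there, with $|m|\leq c$ and $|f(z)-m|<1$. Each element of $K'$ is definable over $K$ from finitely many $z_i$. Removing these from the top down, we see that each element of $K'$ bounded by an element of $K$ has finite distance from $K$.

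(ii) Write $w=f(z_{i_1},\ldots,z_{i_m})$ with $i_1<\cdots<i_m$ and $f$ definable over $K$. Choose a negative $i<i_1$. Let $\Phi(x)$ be the formula over $K$ saying that for all sufficiently large $t_1$, for all sufficiently large $t_2$, and so on, $f(t_1,\ldots,t_m)>x$. Each $z_{i_k}$ exceeds the model generated over $K$ by $z_i$ and $z_{i_1},\ldots,z_{i_{k-1}}$. By o-minimality, for $x\in K\langle z_i\rangle$ the formula $\Phi(x)$ holds if and only if $w>x$. Thus $\Phi$ holds throughout $K$, hence throughout $K\langle z_i\rangle$, and $w>z_i$.
\end{proof}

\begin{theorem}\label{thm:counter}
For every uncountable cardinal $\kappa$ there is a model $(K',e)$ of $\Texp$ with $|K'|=|v(K')|=\kappa$ such that the ordered field $K'$ has no expansion to a model of $\Totf$.
\end{theorem}

\begin{proof}
Let $K'$ be as above, and let $e_1$ be any \GAT-exponential on $K'$. Applying \eqref{eq:AG} to $e$ and to $e_1$, we see that
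\[\sigma\colon x+R_v\mapsto\ell(e_1(x))+R_v\]
is an automorphism of the ordered group $A_{K'}$. By Proposition~\ref{prop:rigid} and Lemma~\ref{lem:end}(i), both $\sigma(\hat b_n)$ and $\sigma^{-1}(\hat b_n)$ exceed $\hat a_n$. Hence, for all $n\in\N$,
\[e_1(b_n)>e(a_n)=b_{n+1}\qquad\text{and}\qquad e_1(a_n)<e(b_n).\]
The sequences $(a_n)$ and $(b_n)$ are cofinal in $K$. So the convex hull of $K$ in $K'$ is closed under $e_1$, and the iterates $e_1^m(b_1)$ are cofinal in it. It follows that the classes above $[b_1]_{e_1}$ in $\Delta_{e_1}$ are exactly the classes of the elements greater than $K$. By Lemma~\ref{lem:end}(ii), this set of classes has a countable coinitial subset.

In $A_{K'}^{>0}$, on the other hand, the set of elements above any given point is a translate of $A_{K'}^{>0}$. This chain has no countable coinitial subset. Indeed, $A_K^{>0}$ is an initial segment of it, and any countable subset of $\PP_K$ lies in some $K_\alpha$ with $\alpha$ a successor, so its image is bounded strictly from below by $\hat y_\alpha>0$.

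Thus $\Delta_{e_1}\not\cong A_{K'}^{>0}$, and $(K',e_1)$ has no transexponential by Lemma~\ref{lem:kk}(i).
\end{proof}

Combining Corollary~\ref{cor:growth} with Theorems~\ref{thm:hahn} and~\ref{thm:counter}, we obtain our main result.

\begin{theorem}\label{thm:main}
For an ordered field $K$ with value group $G$, consider the conditions:
\begin{enumerate}[label=(\alph*)]
\item $K$ admits a \GAT-exponential.
\item $K$ can be expanded to a model of $\Totf$.
\item $K$ can be expanded to a model of $\Totf$ with the growth property.
\end{enumerate}
Conditions \textup{(b)} and \textup{(c)} are always equivalent, and they imply \textup{(a)}. All three are equivalent if $G$ is countable, or if $G$ is a Hahn sum of copies of an archimedean ordered field. For every uncountable cardinal $\kappa$, there is a real closed field with $|K|=|G|=\kappa$ that satisfies \textup{(a)} but not \textup{(b)}.
\end{theorem}

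Countability of the value group is therefore the optimal cardinality hypothesis for the equivalence of (a) and (b). We have not found a condition on $G$ alone that, in the presence of (a), is both necessary and sufficient for (b). In particular, the following remain open.

\begin{question}
Let two ordered fields satisfy \textup{(a)} and have isomorphic value groups and isomorphic residue fields. If one of them satisfies \textup{(b)}, must the other?
\end{question}

\begin{question}
Does \textup{(a)} imply \textup{(b)} for all $\kappa$-bounded power series fields $\R((G))_\kappa$, and not only for those of Theorem~\ref{thm:ks}?
\end{question}

\begin{thebibliography}{99}

\bibitem{bkmm}
\textsc{A.~Berarducci}, \textsc{S.~Kuhlmann}, \textsc{V.~Mantova} and \textsc{M.~Matusinski},
`Exponential fields and Conway's omega-map',
\textsl{Proc.\ Amer.\ Math.\ Soc.} 151 (2023) 2655--2669, arXiv:1810.03029.

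\bibitem{boshernitzan}
\textsc{M.~Boshernitzan},
`Hardy fields and existence of transexponential functions',
\textsl{Aequationes Math.} 30 (1986) 258--280.

\bibitem{dries}
\textsc{L.~van den Dries},
\textsl{Tame Topology and O-minimal Structures},
London Math.\ Soc.\ Lecture Note Ser.\ 248 (Cambridge Univ.\ Press, Cambridge, 1998).

\bibitem{driesmiller}
\textsc{L.~van den Dries} and \textsc{C.~Miller},
`On the real exponential field with restricted analytic functions',
\textsl{Israel J.\ Math.} 85 (1994) 19--56; correction, ibid.\ 92 (1995) 427.

\bibitem{fu}
\textsc{Y.~Fu},
`Towards trans-exponential o-minimal expansion of $(\R,+,\cdot,0,1,<)$',
preprint, 2026, arXiv:2604.03477.

\bibitem{kk}
\textsc{L.~S.~Krapp} and \textsc{S.~Kuhlmann},
`Ordered transexponential fields',
\textsl{Ann.\ Pure Appl.\ Logic} 176 (2025) 103541, arXiv:2305.04607.

\bibitem{kks}
\textsc{F.-V.~Kuhlmann}, \textsc{S.~Kuhlmann} and \textsc{S.~Shelah},
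`Exponentiation in power series fields',
\textsl{Proc.\ Amer.\ Math.\ Soc.} 125 (1997) 3177--3183.

\bibitem{kuhlmann}
\textsc{S.~Kuhlmann},
\textsl{Ordered Exponential Fields},
Fields Inst.\ Monogr.\ 12 (Amer.\ Math.\ Soc., Providence, RI, 2000).

\bibitem{ks}
\textsc{S.~Kuhlmann} and \textsc{S.~Shelah},
`$\kappa$-bounded exponential-logarithmic power series fields',
\textsl{Ann.\ Pure Appl.\ Logic} 136 (2005) 284--296, arXiv:math/0512220.

\bibitem{miller}
\textsc{C.~Miller},
`A growth dichotomy for o-minimal expansions of ordered fields',
\textsl{Logic: from Foundations to Applications} (Oxford Univ.\ Press, New York, 1996) 385--399.

\bibitem{padgett}
\textsc{A.~Padgett},
`Sublogarithmic-transexponential series',
preprint, 2022, arXiv:2211.06736.

\bibitem{rosenstein}
\textsc{J.~G.~Rosenstein},
\textsl{Linear Orderings}
(Academic Press, New York, 1982).

\bibitem{shelahbook}
\textsc{S.~Shelah},
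\textsl{Classification Theory and the Number of Non-isomorphic Models},
2nd edn (North-Holland, Amsterdam, 1990).

\bibitem{shelahpa}
\textsc{S.~Shelah},
`Models of PA: when two elements are necessarily order automorphic',
\textsl{Math.\ Log.\ Q.} 61 (2015) 399--417.

\bibitem{wilkie}
\textsc{A.~J.~Wilkie},
`Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function',
\textsl{J.\ Amer.\ Math.\ Soc.} 9 (1996) 1051--1094.

\end{thebibliography}

\end{document}
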